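\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\RD}{\operatorname{RD}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Hilbert's 13th Problem for Real Formulas]{Hilbert's 13th Problem for Formulas that Stay Real}
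\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether every algebraic function of several variables is a superposition
of algebraic functions of one variable and arithmetic operations. Hilbert conjectured that a
root of the general sextic is not. In this paper we settle the real version of this problem
for formulas that stay real, i.e., formulas whose one-variable functions keep real values
under continuation along real paths. We show that the general real-rooted polynomial
of degree $n \geqslant 5$ cannot be solved by such functions, even with the help of complex
radicals and of equations of degree $< n$. We also show that the real part of an algebraic
function of one complex variable is given by such a formula if and only if its monodromy group is
solvable. Division is allowed, and neither the depth of nesting nor the degrees of the functions
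are bounded. Similar results hold for real analytic functions of one variable.
The problem for unrestricted complex formulas remains open.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent degree $\RD(n)$ is the least $d$ such that a root of the general polynomial
\[ f(x) = x^n + a_1 x^{n-1} + \ldots + a_n \]
can be built from its coefficients by arithmetic operations and algebraic functions of $d$ variables;
see~\cite{brauer, arnold-shimura, farb-wolfson}. By the work of Bring and Klein~\cite{klein}, $\RD(5) = 1$.
Hilbert~\cite{hilbert1900, hilbert1927} conjectured that $\RD(6) = 2$ and $\RD(7) = 3$. These assertions
are known as the sextic conjecture and the algebraic form of the 13th Problem. Upper bounds have improved a
great deal, most recently to $\RD(n) \leqslant n - 2 - \lfloor \sqrt{n-2} \rfloor$ for
$n \geqslant 5$ by Reichstein and Scavia~\cite{rs}. On the other hand, no algebraic function is known to
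require functions of more than one variable. The problem of exhibiting such a function of two variables is
stated explicitly by Khovanskii~\cite{khovanskii-radicals}.

Hilbert's question came from nomography, where every quantity is real. Taking $\bbR$ as the base field
does not capture this feature, because the resolvent degree does not depend on the base field in
characteristic $0$; see~\cite[Theorem 1.2]{reichstein}. In this paper we require instead that the
auxiliary functions take real values, and go on doing so as the input moves through its natural real domain.

Let $\Omega \subset \bbR^N$, and let $z$ be a real branch of an algebraic function, defined on a ball in $\Omega$.
Informally, $z$ \emph{stays real on $\Omega$} if it can be continued as a real branch along
paths in $\Omega$. It may pass through poles and may cross other branches, but it may not merge with another
branch and become imaginary; see Definition~\ref{def.stays-real}. Nothing is required
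of the conjugates of $z$ that are not reached in this way.

\begin{defn} \label{def.formula}
Let $K = \bbC(t_1, \ldots, t_N)$. A \emph{real formula} on $\Omega$ is a tower
\begin{equation} \label{e.tower}
K = K_0 \subset K_1 \subset \ldots \subset K_r, \qquad K_i = K_{i-1}(z_i),
\end{equation}
where $z_1, \ldots, z_r$ are branches of algebraic functions on a ball in $\Omega$, and each step is of
one of the following two types.

\smallskip
(O) $z_i$ is algebraic over $\bbC(u_i)$ for some $u_i \in K_{i-1}$, and $z_i$ stays real on $\Omega$.

\smallskip
(R) $z_i$ is a radical, real or not: $z_i^{\ell} \in K_{i-1}$ for some $\ell \geqslant 1$.

\smallskip \noindent
The elements of $K_r$ are said to be \emph{given} by this formula.
\end{defn}

We will call a subset of $\bbR^N$ \emph{negligible} if it is closed, semialgebraic and of dimension
$\leqslant N - 2$. Let $\cH_n \subset \bbR^n$ be the set of all $(a_1, \ldots, a_n)$ such that the roots of
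$f(x)$ are real. Our first main result is the following.

\begin{thm} \label{thm.main1}
Let $n \geqslant 5$, and let $Z \subset \bbR^n$ be negligible. Then no root of $f(x)$ is given
by a real formula on $\cH_n \setminus Z$. This remains true if the tower~\eqref{e.tower} may also contain
arbitrary steps of degree $[K_i : K_{i-1}] < n$.
\end{thm}

For $n = 6$ this is the sextic conjecture for real formulas. For $n = 5$ it is a \emph{casus irreducibilis}:
the quintic can be solved by algebraic functions of one variable, but not by functions that stay real, even
when all five roots are real. Both the bound on $n$ and, for $n = 5$, the number of variables
are sharp; see Remark~\ref{rem.sharp}. The same obstruction applies to the symmetric eigenvalue problem.

\begin{thm} \label{thm.main2}
Let $n \geqslant 5$, and let $\Omega$ be the space of real symmetric $n \times n$ matrices. Then no eigenvalue
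is given by a real formula on $\Omega$, even if steps of degree $< n$ are allowed.
\end{thm}

Next we turn to functions of two real variables, where we obtain a complete answer for a natural class.

\begin{thm} \label{thm.main3}
Let $w(u)$ be a branch of an algebraic function of the complex variable $u = t_1 + i t_2$.
Then the following conditions are equivalent.

\smallskip
(a) The monodromy group of $w$ is solvable.

\smallskip
(b) $\re w$ is given by a real formula on the complement of a finite subset of $\bbR^2$.

\smallskip
(c) $\re w$ is given by a formula as in (b), all of whose steps are of type (O).
\end{thm}

For example, if $w^5 + w = t_1 + i t_2$, then $\re w$ is an algebraic function of two variables which is not given by
any real formula. This solves the problem stated by Khovanskii in the class of real formulas.

Hilbert did not restrict himself to algebraic functions. Our last result shows that transcendental functions
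of one variable do not help. Let $\Omega \subset \bbR^N$ be open and connected, and let $K_0$ be a field of real
rational functions on $\bbR^N$. By an \emph{analytic formula} on $\Omega$ over $K_0$ we mean a
tower $K_i = K_{i-1}(z_i)$, $i = 1, \ldots, r$, of fields of functions on a ball in $\Omega$, such that

\smallskip
(i) $z_i = f_i(u_i)$, where $u_i \in K_{i-1}$ and $f_i$ is a real analytic function on an interval, and

\smallskip
(ii) $z_i$ extends to a real meromorphic function on the universal cover of $\Omega$.

\begin{thm} \label{thm.main4}
(a) Let $n \geqslant 5$, and let $Z$ be an $\Sym_n$-invariant negligible subset of the space $\bbR^n$ of roots
$(x_1, \ldots, x_n)$. Then $x_1$ is not given by an analytic formula on $\bbR^n \setminus Z$ over
$\bbR(a_1, \ldots, a_n)$.

\smallskip
(b) If the monodromy group of $w$ is not solvable, then $\re w$ is not given by an analytic formula
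over $\bbR(t_1, t_2)$ on the complement of any finite subset of $\bbR^2$.
\end{thm}

Note that the trigonometric solution of the cubic is an analytic formula in the sense of part (a), with
$Z = \{ x_1 = x_2 = x_3 \}$.

The lower bounds known so far restrict formulas in other ways. Khovanskii~\cite{khovanskii1970} showed that
a superposition of polynomials and entire algebraic functions of one variable has solvable local monodromy;
see also Abhyankar~\cite{abhyankar}. Here division is forbidden. Arnold~\cite{arnold} and Lin~\cite{lin}
obtained lower bounds for exact representations, in which the formula may not have extraneous branches.
We allow both division and extraneous branches, and our restriction concerns only the real points.
Some restriction is needed in Theorem~\ref{thm.main1}, in view of the equality $\RD(5) = 1$, and also in
Theorem~\ref{thm.main4}, where continuous functions would suffice on compact sets by the
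Kolmogorov--Arnold theorem~\cite{kolmogorov}. We stress that we do not prove $\RD(6) > 1$. Nor do
we treat formulas which are real only on part of the domain; see Section~\ref{sect.folds}.

The idea of following a monodromy group through a tower of functions comes from the topological proof of
the Abel--Ruffini theorem and from Khovanskii's topological Galois theory~\cite{khovanskii-book}. The new
point is to use only real paths. Along these paths a function of one variable moves on a one-dimensional
manifold, and so its monodromy is cyclic or dihedral, however large its Galois group may be.
I am not aware of an earlier use of this observation for Hilbert's problem.

The rest of the paper is organized as follows. Section~\ref{sect.prel} explains continuation along real paths,
and Section~\ref{sect.monodromy} uses it to define a subgroup of a Galois group.
Section~\ref{sect.one-variable} describes how this subgroup acts on functions of one variable.
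Theorems~\ref{thm.main1} and~\ref{thm.main2} are proved in Section~\ref{sect.proof12},
Theorem~\ref{thm.main3} in Section~\ref{sect.proof3}, and Theorem~\ref{thm.main4} in
Section~\ref{sect.proof4}. The last section discusses the limits of the method.

\section{Preliminaries on real continuation}
\label{sect.prel}

Fix $\Omega \subset \bbR^N$ and set $K = \bbC(t_1, \ldots, t_N)$. A \emph{branch} is a complex-valued analytic
function on an open ball $B \subset \Omega$ which is algebraic over $K$. We will freely replace $B$ by a smaller ball.

Let $h$ be a non-zero real polynomial. An \emph{$h$-path} in $\Omega$ is a concatenation of finitely many polynomial
arcs $\gamma \colon [0,1] \to \Omega$, with $h \neq 0$ at both ends of each arc. On each arc, $h \circ \gamma$ has only
finitely many zeros. We will call them the \emph{exceptional parameters}.

Let $z$ be a real-valued branch. Its monic minimal polynomial $P$ over $K$ has real coefficients, since
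the complex conjugate of $P$ also annihilates $z$. We will say that $h$ is \emph{adapted} to $z$ if the coefficients of $P$ are
regular, and its discriminant is invertible, on $\{ h \neq 0 \} \subset \bbC^N$. In this case we can try
to continue $z$ along an $h$-path starting in $B$. Between exceptional parameters $z$ is a simple root of a real
polynomial and remains real. Just before an exceptional parameter $\tau$ it is given by a convergent Puiseux series
\begin{equation} \label{e.puiseux}
z(\gamma(t)) = \sum_{k \geqslant k_0} c_k \, (\tau - t)^{k/e}, \qquad c_k \in \bbR,
\end{equation}
where we take $e \geqslant 1$ as small as possible. For $t > \tau$ this series has $e$ determinations,
one for each $e$th root of $\tau - t$. Each of them is a root of $P$ at $\gamma(t)$.

\begin{lem} \label{lem.fold}
If $e$ is odd, then exactly one determination of~\eqref{e.puiseux} is real for all $t$ slightly greater than $\tau$,
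namely the one given by the real $e$th root of $\tau - t$. If $e$ is even, then none is.
\end{lem}

\begin{proof}
Write the chosen root as $\zeta \, |\tau - t|^{1/e}$, where $\zeta^e = -1$. The corresponding determination is real
if and only if $\zeta^{2k} = 1$ whenever $c_k \neq 0$. Since $\zeta^{2e} = 1$ and $e$ is minimal, this is equivalent to
$\zeta^2 = 1$. Together with $\zeta^e = -1$, it means that $\zeta = -1$ and $e$ is odd.
\end{proof}

If $e$ is odd, we continue $z$ past $\tau$ by the real determination. If $e$ is even, we say that $z$ has a \emph{fold} at $\tau$.

\begin{defn} \label{def.stays-real}
A real-valued branch $z$ \emph{stays real on $\Omega$} if there is a polynomial $h$, adapted to $z$,
such that the continuation of $z$ meets no fold along any $h$-path in $\Omega$ starting in $B$.
\end{defn}

This property persists if we shrink $B$ or $\Omega$, or replace $h$ by a non-zero multiple.

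\begin{example} \label{ex.real}
(1) Suppose $z$ is \emph{totally real} on $\Omega$, i.e., all roots of $P$ are real at every point of $\Omega$ where
$h \neq 0$. Then $z$ stays real on $\Omega$, by Lemma~\ref{lem.fold}. This applies to the roots of $f(x)$
on $\cH_n$ and to the eigenvalues of a symmetric matrix, where it is a form of Rellich's theorem~\cite{rellich}.
In particular, Theorems~\ref{thm.main1} and~\ref{thm.main2} apply to every tower of totally real functions of one variable.

(2) If $u$ stays real on $\Omega$, then so do its real roots of odd order, and so does the real solution $z$ of
$z^5 + z = u$. Indeed, these functions of $u \in \bbP^1(\bbR)$ have only odd ramification. They are not totally real.

(3) The positive branch of $(t_1^2 + t_2^2)^{1/4}$ stays real on $\bbR^2 \setminus \{ 0 \}$, but not on $\bbR^2$.
This is why we allow a negligible set to be removed in Theorems~\ref{thm.main1} and~\ref{thm.main3}.

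(4) The branch $\sqrt{t_1}$ does not stay real on $\bbR^N$, or on the complement of any negligible set.
\end{example}

\section{The real monodromy group}
\label{sect.monodromy}

Consider a tower~\eqref{e.tower} of fields generated by branches, and a finite Galois extension $L/K$ containing $K_r$.
For each step of type (O) we may assume that $z_i$, and hence $u_i$, is non-constant. The algebraic closure of
$\bbC(u_i)$ in $L$ is then the function field of a smooth projective complex curve $Y_i$.

Choose a non-zero real polynomial $h$ with the following properties. Here
$U = \{ h \neq 0 \} \subset \bbC^N$, and $V$ is the normalization of $U$ in $L$.

\smallskip
(i) $V \to U$ is \'etale, and the conjugates of $z_1, \ldots, z_r$ are regular on $V$.

\smallskip
(ii) For each step of type (O), $h$ is a multiple of a polynomial provided for $z_i$ by Definition~\ref{def.stays-real}.

\smallskip
(iii) For each step of type (O), the rational map $V \dasharrow Y_i$ is a morphism.

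\smallskip \noindent
Each of these conditions is met by removing a suitable hypersurface together with its complex conjugate.
They continue to hold for any non-zero real multiple of $h$.
Now choose $p \in B$ with $h(p) \neq 0$. A point $\widetilde{p} \in V$ over $p$ identifies $L$ with a field
of meromorphic germs at $p$. We choose $\widetilde{p}$ so that this extends the given identification on $K_r$.

Let $m$ be the largest odd divisor of $[L:K]$. To an $h$-path $\gamma$ in $\Omega$ we associate a path $\gamma^{\sharp}$
in $U$, as follows. Each arc of $\gamma$ is polynomial, so it is defined for complex $t$. At each exceptional
parameter $\tau$, replace the interval $[\tau - \varepsilon, \tau + \varepsilon]$ by the detour
\[ t = \tau - \varepsilon \exp(i \theta), \qquad 0 \leqslant \theta \leqslant m \pi , \]
where $\varepsilon > 0$ is small. Since $m$ is odd, the detour ends at $\tau + \varepsilon$. The homotopy class of
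$\gamma^{\sharp}$ in $U$ does not depend on $\varepsilon$.

\begin{lem} \label{lem.detour}
Let $z = z_i$ come from a step of type (O), and let $\gamma$ be an $h$-path in $\Omega$ starting at $p$. Then analytic
continuation of $z$ along $\gamma^{\sharp}$ agrees with its real continuation along $\gamma$.
\end{lem}

\begin{proof}
We only need to compare the two at an exceptional parameter $\tau$. The integer $e$ in~\eqref{e.puiseux} divides the order
of the monodromy of $V \to U$ around $t = \tau$. Hence $e$ divides $[L:K]$. As $z$ has no fold, $e$ is odd, and so $e$
divides $m$. At the end of the detour, $(\tau - t)^{1/e}$ takes the value
$\varepsilon^{1/e} \exp(i \pi m/e) = - \varepsilon^{1/e}$. This is the real $e$th root of $\tau - t = - \varepsilon$.
\end{proof}

If $\gamma$ is an $h$-loop in $\Omega$ based at $p$, then continuation along $\gamma^{\sharp}$ defines an element
$\sigma_{\gamma} \in \Gal(L/K)$. Clearly $\sigma_{\gamma \delta} = \sigma_{\delta} \sigma_{\gamma}$. The elements
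$\sigma_{\gamma}$ thus form a non-empty subset of a finite group which is closed under products, i.e., a subgroup.

\begin{defn} \label{def.monodromy}
The \emph{real monodromy group} is the subgroup $\Pi \subset \Gal(L/K)$ consisting of the elements $\sigma_{\gamma}$.
We set $\Pi_i = \Pi \cap \Gal(L/K_i)$. Thus $\Pi_0 = \Pi$.
\end{defn}

\section{The real monodromy of a function of one variable}
\label{sect.one-variable}

We keep the notation of the previous section. The following proposition is the key step.

\begin{prop} \label{prop.dihedral}
Suppose the $i$th step is of type (O). Then $\Pi_{i-1}$ acts on the orbit $\Pi_{i-1} \cdot z_i$ through a cyclic or
dihedral group.
\end{prop}

\begin{proof}
Denote the elements of the orbit by $y_1, \ldots, y_k$. Since $\Pi_{i-1}$ fixes $u_i$, each $y_j$ is algebraic over $\bbC(u_i)$.
Hence $F = \bbC(y_1, \ldots, y_k)$ is the function field of a smooth projective curve $Y$, and $Y$ is dominated by $Y_i$.
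By condition (iii), the inclusion $F \subset L$ comes from a morphism $q \colon V \to Y$. Let $\Delta$ be the image of
$\Pi_{i-1}$ in $\Aut(F/\bbC)$. This is the permutation group we want to describe. It acts faithfully on $Y$ and preserves
the closed set
\[ S = \{ y \in Y(\bbC) \; | \; y_j(y) \in \bbR \cup \{ \infty \} \text{ for every $j$} \}. \]

\smallskip
{\bf Step 1. Each connected component of $S$ is a circle or a point.}
By Lemma~\ref{lem.detour}, every $y_j$ is real-valued on a real neighborhood of $p$. Hence
$F = \bbR(y_1, \ldots, y_k) \otimes_{\bbR} \bbC$. This gives $Y$ a real structure $c$ such that
$y_j(c(y)) = \overline{y_j(y)}$. Its fixed locus $Y(\bbR)$ is a finite disjoint union of circles, contained in $S$.
The map $(y_1, \ldots, y_k) \colon Y \to (\bbP^1)^k$ is birational onto its image. It takes the same value at $y$ and $c(y)$
for every $y \in S$. Thus $c(y) = y$ for all but finitely many $y \in S$, and $S$ is the union of $Y(\bbR)$ and a finite set.

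\smallskip
{\bf Step 2. $\Delta$ preserves a component of $S$.}
Let $\sigma = \sigma_{\gamma} \in \Pi_{i-1}$. Lift $\gamma^{\sharp}$ to $V$, starting at $\widetilde{p}$, and apply $q$.
Letting $\varepsilon \to 0$, we obtain a point $\eta(t) \in Y(\bbC)$ for each non-exceptional parameter $t$ of $\gamma$.

We claim that $\eta$ extends continuously across each exceptional parameter $\tau$. Indeed, substitute $\tau - t = s^{e}$ for
a suitable $e \geqslant 1$. Then the lift, followed by $q$, becomes a holomorphic map from a punctured $s$-disc to $Y$.
The function $y_1$ is meromorphic at $s = 0$, and $y_1 \colon Y \to \bbP^1$ is finite. Hence this map extends to $s = 0$.
The real parameters on the two sides of $\tau$ correspond to two rays in the $s$-disc, so the two one-sided limits of
$\eta$ coincide. This proves the claim.

Next we check that $\eta$ takes values in $S$. Write $y_j = \sigma_{\delta}(z_i)$ for some $h$-loop $\delta$. Continuing $y_j$
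along $\gamma^{\sharp}$ amounts to continuing $z_i$ along $(\delta \gamma)^{\sharp}$. By Lemma~\ref{lem.detour},
$y_j(\eta(t))$ is therefore real for every non-exceptional $t$. As $S$ is closed, the whole path $\eta$ lies in $S$.

The path $\eta$ starts at $\eta_0 = q(\widetilde{p})$. At its end point, each $\varphi \in F$ takes the value
$(\sigma \varphi)(\eta_0)$. In other words, $\eta$ ends at $\sigma^*(\eta_0)$, where $\sigma^*$ is the automorphism of $Y$
induced by $\sigma$. We conclude that $\sigma^*$ preserves the component $C$ of $S$ containing $\eta_0$.

\smallskip
{\bf Step 3. Conclusion.}
If $C$ is a point, then $\Delta$ is a finite group of automorphisms of a Riemann surface with a fixed point, so it is cyclic.
If $C$ is a circle, then it is Zariski dense in $Y$, and so $\Delta$ acts on it faithfully. A finite group of homeomorphisms
of a circle is cyclic or dihedral.
\end{proof}

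Let $N_i$ be the kernel of the action of $\Pi_{i-1}$ on the orbit of $z_i$. Then $N_i$ is normal in $\Pi_{i-1}$ and
$N_i \subset \Pi_i$. The quotient $\Pi_{i-1}/N_i$ is cyclic or dihedral for a step of type (O), by
Proposition~\ref{prop.dihedral}. It is cyclic for a step of type (R), since $K$ contains all roots of unity.
For a step of degree $d$, it embeds in $\Sym_d$.

\begin{cor} \label{cor.solvable}
If $\varphi$ is given by a real formula, then $\Pi$ acts on the orbit $\Pi \cdot \varphi$ through a solvable group.
\end{cor}

\begin{proof}
Each $\Pi_{i-1}/N_i$ has derived length $\leqslant 2$. By induction on $i$, the $(2i)$th derived subgroup $\Pi^{(2i)}$ lies
in $\Pi_i$. Thus $\Pi^{(2r)}$ fixes $\varphi$. Being normal in $\Pi$, it fixes every element of the orbit.
\end{proof}

\begin{cor} \label{cor.alternating}
Let $n \geqslant 5$. Suppose that each step of~\eqref{e.tower} is of type (O), of type (R), or of degree $< n$.
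Suppose that $\Pi$ permutes $n$ distinct elements $x_1, \ldots, x_n \in L$, and that the resulting homomorphism
$\rho \colon \Pi \to \Sym_n$ is surjective. Then none of $x_1, \ldots, x_n$ lies in $K_r$.
\end{cor}

\begin{proof}
We show by induction that $\rho(\Pi_i) \supset \Alt_n$. Assume that $\rho(\Pi_{i-1})$ is $\Alt_n$ or $\Sym_n$.
The group $\Pi_{i-1}/N_i$ is either solvable or of order $\leqslant (n-1)!$, so it cannot map onto $\rho(\Pi_{i-1})$.
Hence $\rho(N_i)$ is a non-trivial normal subgroup of $\rho(\Pi_{i-1})$, and
$\Alt_n \subset \rho(N_i) \subset \rho(\Pi_i)$. In particular, $\Pi_r$ fixes none of the $x_j$.
\end{proof}

\section{Proofs of Theorems~\ref{thm.main1} and~\ref{thm.main2}}
\label{sect.proof12}

We will repeatedly use the following elementary fact. Let $Z \subset \bbR^N$ be negligible, and let $x, x' \notin Z$.
Then for every $v$ outside a semialgebraic set of dimension $\leqslant N-1$, the segments $[x, v]$ and $[v, x']$ miss $Z$.
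Indeed, the cones over $Z$ with vertices $x$ and $x'$ have dimension $\leqslant N-1$.

\begin{proof}[Proof of Theorem~\ref{thm.main1}]
Consider a tower as in the theorem, on $\Omega = \cH_n \setminus Z$. After shrinking $B$, the roots of $f(x)$ are branches
$x_1 < \ldots < x_n$ on $B$. Apply the construction of Section~\ref{sect.monodromy}, with $L$ containing $x_1, \ldots, x_n$ and
with $h$ divisible by the discriminant of $f(x)$. By Corollary~\ref{cor.alternating}, it suffices to show that
$\Pi$ induces every permutation $g$ of the roots.

Let $\pi \colon \bbR^n \to \cH_n$ be the polynomial map taking the roots to the coefficients. Its fibers are finite,
so $\pi^{-1}(Z)$ is negligible. Set
\[ x = (x_1(p), \ldots, x_n(p)) \quad \text{and} \quad x' = (x_{g(1)}(p), \ldots, x_{g(n)}(p)). \]
Choose $v \in \bbR^n$ so that $h(\pi(v)) \neq 0$ and the segments $[x, v]$ and $[v, x']$ miss $\pi^{-1}(Z)$.
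The image of these two segments under $\pi$ is an $h$-loop $\gamma$ in $\Omega$.

On each of the two arcs, the roots of $f(x)$ are the coordinates of the moving point of the segment. These are affine functions
of $t$, so the detours have no effect on them. Hence $x_j$ is continued along $\gamma^{\sharp}$ by the $j$th coordinate,
and arrives at the value $x_{g(j)}(p)$. That is, $\sigma_{\gamma}(x_j) = x_{g(j)}$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
We proceed in the same way, where now $x_1 < \ldots < x_n$ are the eigenvalues and $h$ is divisible by the discriminant of
the characteristic polynomial. Write $p = Q \diag(x_1(p), \ldots, x_n(p)) Q^{T}$, with $Q$ orthogonal.
The polynomial $h$ does not vanish identically on the linear space of matrices $Q \diag(*, \ldots, *) Q^T$, because this space contains $p$.
Given $g \in \Sym_n$, we may therefore choose
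\[ p' = Q \diag(v_1, \ldots, v_n) Q^T \quad \text{with} \quad h(p') \neq 0 \]
in such a way that $v_j$ is the $g(j)$th smallest of the numbers $v_1, \ldots, v_n$. Along the segment $[p, p']$ the eigenvalues
are affine functions, and $x_j$ is continued to $v_j$.

Real symmetric matrices with a repeated eigenvalue form a set of codimension $2$. Hence we can return from $p'$ to $p$ by an
$h$-path made of two segments, along which the eigenvalues remain distinct. On this path they are analytic and keep their order.
The resulting loop takes $x_j$ to $x_{g(j)}$, and Corollary~\ref{cor.alternating} applies.
\end{proof}

\begin{example} \label{ex.secular}
Two variables are enough to produce a totally real example. Let $z(t_1, t_2)$ be a root of the quintic equation
\[ z - t_2^2 \Big( \frac{1}{z-1} + \frac{1}{z-2} + \frac{1}{z-3} + \frac{1}{z-4} \Big) = t_1 . \]
We claim that $z$ is not given by a real formula on $\bbR^2$.

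After clearing denominators, the five roots are real and distinct everywhere, except at the points $(j, 0)$, $j = 1, \ldots, 4$.
At $(j, 0)$ the $j$th and $(j+1)$st roots coincide. Choose $\alpha \in \bbR$ so that $h$ does not vanish identically on the line
$(t_1, t_2) = (j + \alpha t, t)$. Along this line the two roots near $j$ are analytic, of the form
\[ j + \frac{\alpha \pm \sqrt{\alpha^2 + 4}}{2} \, t + O(t^2) . \]
They change order at $t = 0$. Join the ends of a short segment of this line to $p$ by polygonal $h$-paths missing the four points.
We obtain a loop which induces the transposition $(j, j+1)$. Thus $\Pi$ maps onto $\Sym_5$, and the claim follows from
Corollary~\ref{cor.alternating}.
\end{example}

\begin{remark} \label{rem.sharp}
For $n \leqslant 4$ the roots of $f(x)$ are given by radicals, so Theorem~\ref{thm.main1} fails. For $n = 5$, a theorem of Hermite
(see~\cite{kraft}) provides a generator $y$ of $\bbR(a_1, \ldots, a_5)(x_1)$ over $\bbR(a_1, \ldots, a_5)$ such that
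$y^5 + b y^3 + c y + c = 0$ for some $b, c \in \bbR(a_1, \ldots, a_5)$. This generator is totally real on $\cH_5$.
Thus the real-rooted quintic is solved by a function of two variables which stays real, and two is the exact number of
variables required.
\end{remark}

\section{Proof of Theorem~\ref{thm.main3}}
\label{sect.proof3}

If $v$ is a branch of an algebraic function of $u = t_1 + i t_2$, then its complex conjugate $\overline{v}$ is an algebraic
function of $t_1 - i t_2$. Thus $v$, $\overline{v}$, $\re v$ and $\im v$ are all branches on $\bbR^2$ in the sense of
Section~\ref{sect.prel}.

\begin{lem} \label{lem.real-part}
Let $G$ be the monodromy group of $w$, and let $g, g' \in G$. If $\re (g w) = \re (g' w)$, then $g w = g' w$.
Consequently, $G$ acts faithfully on the set of real parts of the branches of $w$.
\end{lem}

\begin{proof}
We may assume that $g' = 1$. The holomorphic function $g w - w$ has zero real part, so it is a constant $c$. Then
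$g^k w = w + k c$ for every $k$. Since $g$ has finite order, $c = 0$.
\end{proof}

The implication (c) $\Longrightarrow$ (b) is obvious.

\smallskip
(b) $\Longrightarrow$ (a): Suppose $\re w$ is given by a real formula on $\Omega = \bbR^2 \setminus Z$. After enlarging the finite
set $Z$, we may assume that it contains all poles and branch points of the branches of $w$. Apply the construction of
Section~\ref{sect.monodromy}, with $L$ containing $w$ and $\overline{w}$.

Let $\gamma$ be an $h$-loop in $\Omega$. The functions $w$ and $\overline{w}$ of $(t_1, t_2)$ continue holomorphically along every path
in $\bbC^2$ sufficiently close to $\gamma$. Hence the detours have no effect on them, and
$\sigma_{\gamma}(\re w) = \re(g w)$, where $g \in G$ is the usual monodromy along $\gamma$. Every class in
$\pi_1(\Omega, p)$ contains a polygonal $h$-loop, so every $g \in G$ occurs. By Lemma~\ref{lem.real-part}, the permutation group
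induced by $\Pi$ on the orbit of $\re w$ is $G$. By Corollary~\ref{cor.solvable}, $G$ is solvable.

\smallskip
(a) $\Longrightarrow$ (c): If $G$ is solvable, then $w \in \bbC(u, v_1, \ldots, v_s)$, where each $v_j$ is a non-constant algebraic
function of $u$ and $\xi_j = v_j^{\ell_j}$ lies in $\bbC(u, v_1, \ldots, v_{j-1})$. Let $Z$ be the finite set of zeros, poles and branch points of
all branches of all the $v_j$. Set
\[ R_j = |v_j| \quad \text{and} \quad T_j = \frac{\im v_j}{|v_j| + \re v_j} . \]
The denominator is not identically zero, because $v_j$ is an open map. Along any path in $\bbR^2 \setminus Z$, the function $R_j$
continues as a positive analytic function, and $T_j$ as a real meromorphic function. Thus both stay real on $\bbR^2 \setminus Z$. We have
\[ v_j = R_j \, \frac{1 + i T_j}{1 - i T_j}, \qquad \overline{v_j} = R_j \, \frac{1 - i T_j}{1 + i T_j} , \]
and hence,
\[ R_j^{2 \ell_j} = \xi_j \, \overline{\xi_j}, \qquad
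\Big( \frac{1 + i T_j}{1 - i T_j} \Big)^{2 \ell_j} = \xi_j / \overline{\xi_j} . \]
Adjoin $R_1, T_1, \ldots, R_s, T_s$ to $K$ in this order. By the first pair of identities, $\xi_j$ and $\overline{\xi_j}$
lie in the field obtained before $R_j$ is adjoined. By the second pair, each step is of type (O). The last field contains
$w$ and $\overline{w}$, and so it contains $\re w$.
\qed

\section{Proof of Theorem~\ref{thm.main4}}
\label{sect.proof4}

For a connected real analytic manifold $M$, denote the field of real meromorphic functions on $M$ by $\Mer(M)$.
The following proposition will take the place of Proposition~\ref{prop.dihedral}.

\begin{prop} \label{prop.analytic}
Let $\Gamma$ be a group of analytic diffeomorphisms of $M$, and let $u \in \Mer(M)$ be non-constant and $\Gamma$-invariant.
Then the image of $\Gamma$ in the automorphism group of the field
\[ A = \{ \varphi \in \Mer(M) \; | \; d\varphi \wedge du = 0 \} \]
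has an abelian subgroup of index $\leqslant 2$.
\end{prop}

\begin{proof}
We will construct a one-dimensional manifold on which $\Gamma$ acts by isometries. Let us call $x \in M$ \emph{regular} if $u$ is analytic
at $x$ and $du(x) \neq 0$. Regular points form a dense open set. Near a regular point we can take $u$ as one of the
coordinates, and then each $\varphi \in A$ is a meromorphic function of $u$ alone.

\smallskip
{\bf Step 1. The manifold $\Sigma$.}
Consider a discrete valuation ring $\xi$ with fraction field $A$, containing $\bbR$, and with residue field $\bbR$.
Given a uniformizer $s$, each $\varphi \in A$ has an expansion $\widehat{\varphi}(s) \in \bbR((s))$. Assume that all of these
expansions converge. Let $J(\xi, s)$ be the set of $a \in \bbR$ such that every $\widehat{\varphi}$ extends to a meromorphic
function on some open interval containing $0$ and $a$. This set is an interval containing $0$, not necessarily open.
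Define $\Sigma$ as the set of all such $\xi$ for which $J(\xi, s) \neq \{ 0 \}$. Any other uniformizer is a convergent invertible
series in $s$, so these conditions do not depend on the choice of $s$.

For $a \in J(\xi, s)$, the order of vanishing at $a$ defines a point $\xi_a \in \Sigma$. It has uniformizer $s - a$, and
$J(\xi_a, s - a) = J(\xi, s) - a$. The maps $a \mapsto \xi_a$ are injective. Near a common value, any two of them differ
by a change of uniformizer. Hence they are the charts of a one-dimensional manifold structure on $\Sigma$, possibly with boundary.
Each $\varphi \in A$ defines a continuous map $\Sigma \to \bbP^1(\bbR)$. These maps separate points, since neither of two distinct discrete
valuation rings of $A$ contains the other. Thus $\Sigma$ is Hausdorff.

In each chart, $u \colon \Sigma \to \bbP^1(\bbR)$ is analytic and non-constant. Pulling back the angular length on
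$\bbP^1(\bbR)$, we obtain a path metric on each component of $\Sigma$. With this metric, each component is isometric to an interval
or to a circle. The group $\Gamma$ acts on $A$ and fixes $u$, so it acts on $\Sigma$ preserving lengths.

\smallskip
{\bf Step 2. Arcs in $M$ give paths in $\Sigma$.}
Let $I$ be an open interval, and let $\gamma \colon I \to M$ be an analytic arc. Assume that $\gamma$ passes through a regular point, and
that $u \circ \gamma$ is non-constant near the corresponding parameter. We claim that $\varphi \circ \gamma \in \Mer(I)$ for every
$\varphi \in A$. Indeed, write $\varphi$ locally as a quotient of holomorphic functions which are coprime at every nearby point.
The condition that the denominator vanishes identically on $\gamma$ near $t$ does not depend on this choice, and is locally constant in $t$.
It fails at the regular point, where $\varphi$ is a meromorphic function of $u$. Hence it fails everywhere, as claimed.

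We thus have an embedding $A \hookrightarrow \Mer(I)$. For each $t \in I$, the order of vanishing at $t$ defines a discrete
valuation ring $\xi(t)$ of $A$. The valuation is non-trivial because $u \circ \gamma$ is non-constant. Fix $t_0 \in I$ and a uniformizer $s$ of $\xi(t_0)$.
Choose an analytic coordinate $t \in (-\delta, \delta)$, centered at $t_0$, such that $s(\gamma(t)) = \kappa t^e$, where $\kappa = \pm 1$.
Then
\[ \varphi(\gamma(t)) = \widehat{\varphi}(\kappa t^e) \]
as Laurent series, for every $\varphi \in A$. Hence $\widehat{\varphi}$ converges. The left hand side is meromorphic on
$(-\delta, \delta)$, and $\delta$ does not depend on $\varphi$. Thus $\kappa t^e \in J(\xi(t_0), s)$ for every $|t| < \delta$.
We conclude that $\xi(t_0) \in \Sigma$, and that $\xi(t)$ is the point with coordinate $\kappa t^e$ in the chart at $\xi(t_0)$.
Therefore $t \mapsto \xi(t)$ is a continuous map $I \to \Sigma$.

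\smallskip
{\bf Step 3. $\Gamma$ preserves a component of $\Sigma$.}
A regular point $x$ determines a valuation ring $\xi_x$ of $A$, given by the order of vanishing in $u - u(x)$. If an arc as in
Step 2 passes through $x$ at time $t$, then $\xi(t) = \xi_x$. Now let $x$ and $x'$ be regular points in the same coordinate ball, with
$u(x) \neq u(x')$. The segment from $x$ to $x'$ extends to an arc as in Step 2, because $u$ is meromorphic and non-constant along it.
Hence $\xi_x$ and $\xi_{x'}$ lie in the same component of $\Sigma$.

Since $M$ is connected, regular points are dense, and $u$ is not constant on any open set, any two regular points can be joined by a finite chain of
such segments. Thus all the points $\xi_x$ lie in one component $\Sigma_0$. The group $\Gamma$ permutes these points, so it preserves $\Sigma_0$.

\smallskip
{\bf Step 4. Conclusion.}
Suppose $g \in \Gamma$ acts trivially on $\Sigma_0$. Then $\varphi$ and $g \varphi$ agree on a chart, so they have the same expansion,
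and $g \varphi = \varphi$ for every $\varphi \in A$. Hence the image of $\Gamma$ in $\Aut(A)$ embeds in the isometry group of an interval
or a circle. The orientation-preserving isometries form an abelian subgroup of index $\leqslant 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main4}]
Let $M$ be the universal cover of $\Omega$, where $\Omega = \bbR^n \setminus Z$ in part (a), and $\Omega$ is the complement of a finite
subset of $\bbR^2$ in part (b). Note that $\Omega$ is connected. In part (b) we may remove further points, so we assume that $\Omega$
contains no pole or branch point of any branch of $w$. In part (a), let $\Gamma$ be the group of all lifts to $M$ of the permutations of
$x_1, \ldots, x_n$. In part (b), let $\Gamma$ be the group of deck transformations. In both cases $\Gamma$ fixes $K_0$ pointwise.

Consider an analytic formula $K_0 \subset \ldots \subset K_r$. By condition (ii) in its definition, we may view $K_r$ as a subfield of $\Mer(M)$.
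Let $\Gamma_i \subset \Gamma$ be the pointwise stabilizer of $K_i$. We may assume that each $u_i$ is non-constant. The identity
$dz_i \wedge du_i = 0$ holds on a ball, and hence on all of $M$. By Proposition~\ref{prop.analytic}, applied to $\Gamma_{i-1}$ and $u_i$,
the second derived subgroup of $\Gamma_{i-1}$ fixes $z_i$, and so lies in $\Gamma_i$. As in the proof of Corollary~\ref{cor.solvable},
it follows that $\Gamma$ acts on the orbit of each element of $K_r$ through a solvable group.

In part (a), $\Gamma$ acts on the orbit of $x_1$ through $\Sym_n$. In part (b), it acts on the orbit of $\re w$ through the monodromy
group of $w$, by Lemma~\ref{lem.real-part}. Neither group is solvable.
\end{proof}

\section{Can folds be allowed?}
\label{sect.folds}

Our arguments have two limitations. First, they are specific to functions of one variable. Every finite group is the monodromy group
of some algebraic function $w(u)$. By Section~\ref{sect.proof3}, it is then the real monodromy group of a function of two
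real variables. Thus Proposition~\ref{prop.dihedral} has no analogue in two variables, and we obtain no information on Hilbert's
conjecture about the septic.

Second, we use the absence of folds in an essential way. A formula with folds is real only on part of the domain, and this part
need not contain enough loops. To the best of my knowledge, the following local question is open.

\begin{question} \label{q.local}
Let $w^5 + w = t_1 + i t_2$. Is there a disc in $\bbR^2$ on which $\re w$ is a superposition of arithmetic operations and
real-valued branches of algebraic functions of one variable?
\end{question}

Theorem~\ref{thm.main3} shows that in any such superposition, one of the functions must have a fold, and that the folds
cannot be avoided by removing finitely many points from the plane.

\end{document}
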